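\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\secg}{\operatorname{sec}}
\newcommand{\hiso}{h_{\mathrm{iso}}}

\begin{document}

\title[Cheeger rigidity by a flux estimate]{Cheeger Constant Rigidity\\
by a Single Flux Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Wang, and Zhu proved that a closed connected $m$-manifold with
$\secg\leq-1$ is hyperbolic if its universal cover has Cheeger constant
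$m-1$.  We give a short proof.  When the manifold is not hyperbolic, an
explicit perturbation of the gradient of a distance function makes Yau's
flux estimate strict.  The argument uses no dynamics and no limiting
measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a closed connected Riemannian manifold $(M^m,g)$ of dimension $m\geq2$
whose sectional curvature satisfies $\secg_g\leq-1$.  Write $(X,g_X)$ for
its universal Riemannian cover and $d_X$ for the distance on $X$.  The sign
convention for the Laplacian is $\Delta=\diver\nabla$, and $\cong$ means
isometric.  With $\Omega$ ranging over the smoothly bounded, relatively
compact domains of $X$, the Cheeger constant is
\[
  \hiso(X):=\inf_{\Omega}\frac{\area(\partial\Omega)}{\vol(\Omega)}.
\]

If $V$ is a smooth vector field near $\overline\Omega$, then by the
divergence theorem
\begin{equation}\label{eq:flux}
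  \Bigl(\inf_{\overline\Omega}\diver V\Bigr)\vol(\Omega)
  \leq\Bigl(\sup_{\overline\Omega}|V|\Bigr)\area(\partial\Omega).
\end{equation}
The distance $r$ from a point outside $\overline\Omega$ has $|\nabla r|=1$
and $\Delta r\geq m-1$.  The choice $V=\nabla r$ therefore yields Yau's
inequality
\begin{equation}\label{eq:yau}
  \hiso(X)\geq m-1
\end{equation}
(see \cite[Proposition~3 and Corollary~1]{Yau75}).  Kuntao Jin, Xiaodong
Wang, and Bo Zhu settled the case of equality
(see \cite[Theorem~1.1]{JWZ26}).  This paper gives a simpler proof of their
theorem.

\begin{theorem}[Jin--Wang--Zhu]\label{thm:main}
Suppose that $(X,g_X)$ is the universal Riemannian cover of a closed
connected manifold $(M^m,g)$ with $m\geq2$ and $\secg_g\leq-1$.  Then
$\hiso(X)=m-1$ implies
\[
  (X,g_X)\cong\Hh^m(-1).
\]
\end{theorem}

Large balls show that $\hiso(\Hh^m(-1))=m-1$, so equality in \eqref{eq:yau}
characterizes hyperbolic space among these covers.

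\subsection*{Relation with earlier rigidity results}

The bottom of the spectrum $\lambda_1(X)$ and the volume entropy
$h_{\mathrm{vol}}(X)$ satisfy
\[
  (m-1)^2\leq\hiso(X)^2\leq4\lambda_1(X)\leq h_{\mathrm{vol}}(X)^2
\]
by \eqref{eq:yau} and the inequalities of Cheeger and Brooks
(see \cite{Che70} and \cite{Bro81}).  Theorem~\ref{thm:main} thus contains
rigidity for both of these invariants.  For the entropy, Xiaodong Wang
derived it from the work of Ledrappier--Wang and Gang Liu
(see \cite{LW10}, \cite{Liu11}, and \cite[Introduction]{JWZ26}).  For
$\lambda_1$, it was proved by Jin and Zhu with a leafwise diffusion
(see \cite[Theorem~1.1]{JZ26}).

The proof of Theorem~\ref{thm:main} in \cite{JWZ26}, the only earlier one
known to us, turns a minimizing sequence of domains into a measure on the
unit tangent bundle of $M$.  It disintegrates this measure along the strong
stable foliation, obtains full support from Eberlein's minimality theorem
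(see \cite[Theorem~6.1]{Ebe73}), and ends with the analysis of a warped
product.  None of these steps occurs below, and Busemann functions are not
needed.  Besides \eqref{eq:flux}, the tools are Hessian comparison, the
Bochner formula, the contracted Bianchi identity, and one Poisson equation
on $M$.

\subsection*{Proof strategy}

Let $\Sc$ be the scalar curvature and $\overline{\Sc}$ its mean value over
$M$.  Set
\begin{equation}\label{eq:kappa}
  \kappa:=-\overline{\Sc}-m(m-1).
\end{equation}
This number is positive unless $M$ is hyperbolic.  Put $N=\nabla r$ and
$D=\Delta r-(m-1)\geq0$.  Adding a small field orthogonal to $N$ changes the
divergence to first order and the length only to second order.  It
therefore suffices to find a bounded field orthogonal to $N$ whose
divergence is at least $1$, up to a multiple of $D$.

Section~\ref{sec:comparison} collects the comparison estimates for $D$.
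Section~\ref{sec:tangential} solves $\Delta f=\Sc-\overline{\Sc}$ on $M$ and
shows that the part $Y$ of $\nabla f-\Ric(N)$ orthogonal to $N$ satisfies
\[
  \diver Y=\kappa-N(F)+O(D)
\]
with $F$ bounded.  Section~\ref{sec:averaging} integrates $Y$ over radial
segments of a fixed large length $T$.  The constant $\kappa$ contributes
$\kappa T$, whereas the contribution of $N(F)$ stays bounded.  The result is
a field $Y_T$ of the required kind.  Section~\ref{sec:proof} applies
\eqref{eq:flux} to $N+\varepsilon Y_T$, and Section~\ref{sec:p} records the
consequence for the $p$-Laplacian.

Several ideas are borrowed.  The defect $D$ and the use of fields tangent to
level sets come from \cite{JWZ26}; perturbing $N$ is dual to the vanishing of
leafwise divergences in \cite[Proposition~4.8]{JWZ26}.  Bounding the Cheeger
constant by vector fields is classical (see \cite{Gri06}).  Averaging the
traced Riccati equation to reach the total scalar curvature goes back to
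Hopf and Green (see \cite{Gre58}); related integral formulas for horospheres
appear in \cite{Yue95} and \cite{BCH24}.  Distance functions and long radial
intervals also replace the boundary at infinity in Liu's proof of entropy
rigidity (see \cite{Liu11}).  The contribution here is the field $Y$ and its
use through $Y_T$.

\section{Distance comparison and the Laplacian defect}
\label{sec:comparison}

Since $M$ is compact, $-A^2\leq\secg_{g_X}\leq-1$ for some $A\geq1$.  Set
\[
  n:=m-1,\qquad b:=A\coth A.
\]
Choose any point $o\in X$, and let $r=d_X(o,\cdot)$.  By the
Cartan--Hadamard theorem, $r$ is smooth on $X\setminus\{o\}$.  There we
define
\[
  N:=\nabla r,\qquad
  \Pi:=g_X-dr\otimes dr,\qquad
  U:=\nabla^2r-\Pi,\qquad
  D:=\tr U=\Delta r-n.
\]
Norms of tensors are Hilbert--Schmidt norms.  \emph{All constants in
Sections~\ref{sec:comparison}--\ref{sec:averaging} are independent of $o$.}

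\begin{lemma}\label{lem:defect}
On $\{r\geq1\}$, the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nabla^2r\leq b\,\Pi$, \ $|U|\leq D\leq n(b-1)$, \ and \
$|U|^2\leq(b-1)D$;
\item $\Ric(N,N)=-n-N(D)-2D-|U|^2$;
\item $N(D)\geq-(b+1)D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian comparison theorem states that
\[
  \coth(r)\,\Pi\leq\nabla^2r\leq A\coth(Ar)\,\Pi
\]
(see \cite[Section~6.4]{Pet16}).  Hence $0\leq U\leq(b-1)\Pi$ on
$\{r\geq1\}$, and (i) follows by diagonalizing $U$.  Because
$|\nabla r|=1$, the Bochner formula reads
\[
  0=N(\Delta r)+|\nabla^2r|^2+\Ric(N,N).
\]
Here $|\nabla^2r|^2=|\Pi+U|^2=n+2D+|U|^2$, which proves (ii).  Part (iii)
follows from (ii), the bound $\Ric(N,N)\leq-n$, and $|U|^2\leq(b-1)D$.
\end{proof}

Let $S$ be the unit sphere of $T_oX$, with its round measure $d\theta$.
Geodesic polar coordinates identify $X\setminus\{o\}$ with
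$(0,\infty)\times S$.  In these coordinates $N=\partial_r$, and we write
\[
  g_X=dr^2+g_r,\qquad dV=e^{nr}P(r,\theta)\,dr\,d\theta.
\]
The variable $\theta$ is suppressed when it is fixed.

\begin{lemma}\label{lem:polar}
The density $P$ satisfies $\partial_rP=DP\geq0$.  If $T>0$ and $r\geq T+1$,
then
\begin{equation}\label{eq:metric-growth}
  g_r\leq e^{2bT}g_t\qquad(r-T\leq t\leq r),
\end{equation}
and
\begin{equation}\label{eq:density-ratio}
  \frac{P(r-T)}{P(r)}\geq1-Te^{(b+1)T}D(r).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the identity $\partial_r\log(e^{nr}P)=\Delta r$.  On
vectors tangent to $S$, Lemma~\ref{lem:defect}(i) gives
$\partial_rg_r=2\nabla^2r\leq2b\,g_r$ for $r\geq1$, and
\eqref{eq:metric-growth} follows by integration.  By
Lemma~\ref{lem:defect}(iii), the function $e^{(b+1)t}D(t)$ is nondecreasing
for $t\geq1$.  Thus $D(t)\leq e^{(b+1)T}D(r)$ on $[r-T,r]$, and
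\[
  \frac{P(r-T)}{P(r)}
  =\exp\Bigl(-\int_{r-T}^rD\,dt\Bigr)
  \geq1-\int_{r-T}^rD\,dt
  \geq1-Te^{(b+1)T}D(r).\qedhere
\]
\end{proof}

\section{Scalar curvature and tangential divergence}
\label{sec:tangential}

Call a vector field \emph{tangential} if it is orthogonal to $N$.  The
function $\Sc-\overline{\Sc}$ has mean zero on the closed connected manifold
$M$, so there is a smooth function $f$ on $M$ with
\begin{equation}\label{eq:poisson}
  \Delta f=\Sc-\overline{\Sc}.
\end{equation}
Its lift to $X$, also denoted by $f$, is bounded and has bounded gradient.

\begin{proposition}\label{prop:tangential}
There is a constant $C>0$ with the following property.  For every $o\in X$,
there are a smooth tangential field $Y$ and a smooth function $F$ on
$X\setminus\{o\}$ such that, on $\{r\geq1\}$,
\begin{equation}\label{eq:tangential}
  |Y|\leq C,\qquad|F|\leq C,\qquad
  \diver Y\geq\kappa-N(F)-CD.
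\end{equation}
\end{proposition}

\begin{proof}
Regard $\Ric$ also as an endomorphism of $TX$, and put $\rho=\Ric(N,N)$.
Define
\[
  W:=\nabla f-\Ric(N),\qquad
  w:=\langle W,N\rangle=N(f)-\rho,\qquad
  Y:=W-wN.
\]
The contracted Bianchi identity $\diver\Ric=\frac12\,d\,\Sc$ and the
decomposition $\nabla^2r=\Pi+U$ give
\begin{align*}
  \diver\bigl(\Ric(N)\bigr)
  &=\tfrac12N(\Sc)+\langle\Ric,\nabla^2r\rangle\\
  &=\tfrac12N(\Sc)+\Sc-\rho+\langle\Ric,U\rangle.
\end{align*}
When this is subtracted from \eqref{eq:poisson}, the term $\Sc$ cancels:
\[
  \diver W=-\overline{\Sc}+\rho-\tfrac12N(\Sc)-\langle\Ric,U\rangle.
\]
Since $\diver N=n+D$ and $w=N(f)-\rho$,
\[
  \diver(wN)=N(w)+(n+D)w=N(w+nf)-n\rho+wD.
\]
The difference of the last two identities is
\[
  \diver Y=-\overline{\Sc}+m\rho
  -N\bigl(\tfrac12\Sc+w+nf\bigr)-\langle\Ric,U\rangle-wD.
\]
Substitute for $\rho$ from Lemma~\ref{lem:defect}(ii).  As
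$\kappa=-\overline{\Sc}-mn$, we obtain
\[
  \diver Y=\kappa-N(F)-E,
\]
where
\[
  F:=\tfrac12\Sc+w+nf+mD,\qquad
  E:=\langle\Ric,U\rangle+wD+2mD+m|U|^2.
\]
Both $|Y|$ and $|w|$ are at most $\sup_M(|\nabla f|+|\Ric|)$.  On
$\{r\geq1\}$, Lemma~\ref{lem:defect}(i) then bounds $F$ independently of
$o$, and it also gives
\[
  |E|\leq\bigl(|\Ric|+|w|+m(b+1)\bigr)D.
\]
This proves \eqref{eq:tangential}.
\end{proof}

\section{Radial averaging}
\label{sec:averaging}

In polar coordinates, a tangential field $Y$ is a family of vector fields
$Y(r,\cdot)$ on the fixed sphere $S$.  Let $\diver_S$ denote the divergence
on the round sphere, taken with $r$ fixed.  Since $Y$ has no
$\partial_r$-component and $dV=e^{nr}P\,dr\,d\theta$,
\begin{equation}\label{eq:polar-divergence}
  P\diver Y=\diver_S(PY).
\end{equation}
Integration of $PY$ in the radial variable therefore commutes with taking
the divergence.  This removes the term $N(F)$ from \eqref{eq:tangential}.

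\begin{proposition}\label{prop:averaging}
Assume that $\kappa>0$.  There are constants $T>0$ and $L\geq1$ such that,
for every $o\in X$, some smooth tangential field $Y_T$ on $\{r>T+1\}$
satisfies
\[
  |Y_T|\leq L,\qquad\diver Y_T\geq1-LD.
\]
\end{proposition}

\begin{proof}
Take $C$, $Y$, and $F$ from Proposition~\ref{prop:tangential}, and set
\[
  T:=\frac{4C+1}{\kappa},\qquad
  L:=\max\bigl\{1,\,(4C+1)Te^{(b+1)T}\bigr\}.
\]
For $r>T+1$, define
\[
  Y_T(r,\theta):=\frac1{P(r,\theta)}
  \int_{r-T}^rP(t,\theta)\,Y(t,\theta)\,dt\in T_\theta S.
\]
For $r-T\leq t\leq r$, Lemma~\ref{lem:polar} gives $P(t)\leq P(r)$ and
$|Y(t)|_{g_r}\leq e^{bT}|Y(t)|_{g_t}\leq Ce^{bT}$.  Hence
$|Y_T|\leq CTe^{bT}\leq L$.

Applying \eqref{eq:polar-divergence} to $Y_T$ and to $Y$ yields
\begin{equation}\label{eq:averaged-divergence}
  P(r)\,(\diver Y_T)(r)=\int_{r-T}^rP\diver Y\,dt.
\end{equation}
Let a prime denote the radial derivative.  From \eqref{eq:tangential} and
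$P'=DP\geq0$,
\begin{align*}
  P\diver Y
  &\geq\kappa P-PF'-CP'\\
  &=\kappa P-(PF)'+(F-C)P'\\
  &\geq\kappa P-(PF)'-2CP'.
\end{align*}
Integrate over $[r-T,r]$, where $0<P(r-T)\leq P\leq P(r)$.  The first term
contributes at least $\kappa TP(r-T)$, and each of the other two contributes
at least $-2CP(r)$.  By \eqref{eq:averaged-divergence},
\[
  (\diver Y_T)(r)\geq\kappa T\,\frac{P(r-T)}{P(r)}-4C.
\]
Finally, $\kappa T=4C+1$ and \eqref{eq:density-ratio} give
\[
  \diver Y_T\geq1-(4C+1)Te^{(b+1)T}D\geq1-LD.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At each point, $\Sc=\sum_{i\neq j}\secg(e_i,e_j)\leq-m(m-1)$ for every
orthonormal basis $\{e_i\}$.  Thus $\kappa\geq0$.  If $\kappa=0$, equality
holds at every point and for every basis, so all sectional curvatures are
$-1$.  Being complete and simply connected, $X$ is then isometric to
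$\Hh^m(-1)$.  It remains to show that $\kappa>0$ implies $\hiso(X)>m-1$.

Assume $\kappa>0$, take $T$ and $L$ from Proposition~\ref{prop:averaging},
and put $\varepsilon=1/(nL^2)$.  Note that $\varepsilon L\leq1$.  Let
$\Omega\Subset X$ be a domain with smooth boundary.  Since $X$ is unbounded,
we may choose $o$ with $d_X(o,\overline\Omega)>T+1$.  The field
\[
  V:=N+\varepsilon Y_T
\]
is smooth near $\overline\Omega$.  Because $Y_T\perp N$ and $D\geq0$, it
satisfies
\begin{align*}
  |V|^2&\leq1+\varepsilon^2L^2=1+\frac{\varepsilon}{n},\\
  \diver V&\geq n+D+\varepsilon(1-LD)\geq n+\varepsilon.
\end{align*}
The flux estimate \eqref{eq:flux} now gives
\[
  \frac{\area(\partial\Omega)}{\vol(\Omega)}
  \geq\frac{n+\varepsilon}{\sqrt{1+\varepsilon/n}}
  =\sqrt{n^2+L^{-2}}.
\]
The constant $L$ does not depend on $o$, and hence not on $\Omega$.
Therefore
\begin{equation}\label{eq:gap}
  \hiso(X)\geq\sqrt{(m-1)^2+L^{-2}}>m-1.
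\end{equation}
\end{proof}

The gap in \eqref{eq:gap} is effective: $L$ is computed from $m$, $A$,
$\kappa$, and $\sup_M(|f|+|\nabla f|)$.

\section{Relation with the \texorpdfstring{$p$}{p}-Laplacian}
\label{sec:p}

For $1<p<\infty$, let $\lambda_{1,p}(X)$ be the infimum of
$\|\nabla u\|_p^p/\|u\|_p^p$ over nonzero $u\in C_c^\infty(X)$.  The same
vector field recovers the spectral rigidity of Jin and Zhu
(see \cite[Theorem~1.2]{JZ26} and \cite[Corollary~7.2]{JWZ26}).

\begin{corollary}\label{cor:p}
Let $X$ be as in Theorem~\ref{thm:main}, and suppose that it is not
isometric to $\Hh^m(-1)$.  Then, for all $p\in(1,\infty)$,
\[
  \lambda_{1,p}(X)\geq
  \biggl(\frac{\sqrt{(m-1)^2+L^{-2}}}{p}\biggr)^p
  >\Bigl(\frac{m-1}{p}\Bigr)^p,
\]
where $L$ is the constant of Proposition~\ref{prop:averaging}.
\end{corollary}

\begin{proof}
Here $\kappa>0$.  Given $0\neq u\in C_c^\infty(X)$, take the field $V$ of
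Section~\ref{sec:proof} for a ball $\Omega$ containing the support of $u$.
Integration by parts and H\"older's inequality give
\[
  (n+\varepsilon)\|u\|_p^p
  \leq\int_\Omega|u|^p\diver V
  \leq p\sqrt{1+\varepsilon/n}\;\|u\|_p^{p-1}\|\nabla u\|_p.
\]
Hence $p\|\nabla u\|_p\geq\sqrt{n^2+L^{-2}}\,\|u\|_p$.
\end{proof}

\end{document}
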